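\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\Ad}{{\operatorname{Ad}}}
\newcommand{\Lie}{{\operatorname{Lie}}}
\newcommand{\GO}{{\operatorname{GO}}}
\newcommand{\SO}{{\operatorname{SO}}}
\newcommand{\tB}{{\tilde B}}
\newcommand{\tT}{{\tilde T}}

\let\al=\alpha
\let\sg=\sigma

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title[Products of classes and Borel subgroups]{Products of classes and
  Borel subgroups\\ in algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guralnick and Malle characterized the pairs of conjugacy classes of an almost
simple algebraic group whose product is a finite union of classes, by first
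classifying them. We give a short proof, in all characteristics, which needs no
classification. For such classes, a Borel subgroup normalized by a product
$xy$ is normalized by both factors, and this forces the multiplication map to
have finite fibres. We also show that one implication of the original statement
is false for certain pairs of outer cosets, and we determine exactly which.
\end{abstract}

\maketitle

\section{Introduction}  \label{sec:intro}

By the theorem of Baer and Suzuki, a conjugacy class of a finite group generates
a $p$-group as soon as any two of its members do. The analogue for two different
classes fails. Guralnick, Malle and Tiep \cite{GMT} found counterexamples while
determining the pairs of classes of a simple algebraic group whose product is a
finite union of classes. Guralnick and Malle \cite{GM} extended that list to
disconnected groups and deduced a characterization of the pairs on it.

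Here we prove this characterization directly.

\begin{thm}   \label{thm:main}
 Let $G$ be an almost simple algebraic group over an algebraically closed
 field. Let $C,D$ be $G^\circ$-classes of $G$, inducing the symmetries
 $\sg,\tau$ of the Dynkin diagram of $G^\circ$. Consider the conditions:
 \begin{enumerate}[\rm(i)]
  \item $CD$ is a finite union of $G^\circ$-classes.
  \item $C_{G^\circ}(x)\backslash G^\circ/C_{G^\circ}(y)$ is finite for all
   $(x,y)\in C\times D$.
  \item For all $(x,y)\in C\times D$, some Borel subgroup of $G^\circ$ is
   normalized by $\langle x,y\rangle$.
  \item $[C,D]=\{[x,y]\mid x\in C,\ y\in D\}$ is a finite union of
   $G^\circ$-classes.
 \end{enumerate}
 Then {\rm(i)} and {\rm(ii)} are equivalent, and they imply {\rm(iii)}
 and~{\rm(iv)}. Conversely, {\rm(iii)} implies {\rm(i)} unless
 \begin{enumerate}[\rm(a)]
  \item $\sg=\tau$ has order~$2$ and $G^\circ$ is not of type $A_{2n}$; or
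  \item $G^\circ$ has type $D_4$, and one of $\sg,\tau$ has order~$2$ and the
   other has order~$3$.
 \end{enumerate}
\end{thm}

As in \cite{GM}, a linear algebraic group $G$ is \emph{almost simple} if
$G^\circ$ is simple and $C_G(G^\circ)=Z(G^\circ)$.

Theorem~\ref{thm:main} is \cite[Thm.~1.1]{GM}, except that the cases (a) and~(b)
are not excluded there. (We quote \cite{GM} from its arXiv version throughout.)
They must be excluded, because \emph{in these cases the original statement is
false}. For instance, two reflections in $\GO_{2n}(k)$ always normalize a common
Borel subgroup of $\SO_{2n}(k)$, while their product can have any non-zero
eigenvalue; see Example~\ref{exmp:refl}. The error is in the proof of
\cite[Lemma~6.3]{GM}, which claims that (iii) cannot hold for two outer classes
unless they lie in distinct cosets of order~2. We show that every pair
$(\sg,\tau)$ in (a) or~(b) gives counterexamples in every characteristic, and we
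also decide when (iii) implies~(iv) there. Thus each implication of the original
theorem is proved for all pairs of cosets for which it is true.

In \cite{GM}, and in the connected case \cite[Cor.~5.14]{GMT}, conditions (ii)
and~(iii) are obtained from~(i) by listing all pairs of classes and inspecting
them. This uses the closure order on unipotent classes, computer calculations
in finite groups and orbit counts for the individual examples. We replace all
of it by the following result.

\begin{thm}   \label{thm:mainB}
 Let $G,C,D$ be as above, and assume that $CD$ is a finite union of
 $G^\circ$-classes. Write $\bar C,\bar D$ for the closures of $C,D$.
 \begin{enumerate}[\rm(1)]
  \item If $(x,y)\in\bar C\times\bar D$, then every Borel subgroup of $G^\circ$
   normalized by $xy$ is normalized by $x$ and by $y$.
  \item The multiplication map $\bar C\times\bar D\to G$ has finite fibres.
 \end{enumerate}
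\end{thm}

Part~(1) comes from comparing two characters of a torus, and part~(2) follows
by applying~(1) to two opposite Borel subgroups. They give (iii) and~(ii)
respectively. A further consequence is that the dimension criterion used to
verify examples in \cite[Lemma~3.1]{GM} is also necessary:

\begin{cor}   \label{cor:dim}
 The product $CD$ is a finite union of $G^\circ$-classes if and only if it
 contains a class of dimension $\dim C+\dim D$.
\end{cor}

No result of \cite{GM} or \cite{GMT} is used in the proofs, but some of their
ideas are. Passing to closures, on which the semisimple part of the product
stays constant, is taken from \cite[\S5]{GMT}. Moving an element within its
class under a torus occurs in \cite[Lemma~4.7]{GM}, and our deduction of (i)
from~(iii) follows the opening of the proof of \cite[Lemma~6.3]{GM}. For
connected $G$, Theorem~\ref{thm:mainB}(1) says that $\bar C$ and $\bar D^{-1}$
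meet no common Bruhat cell apart from the Borel subgroup. Conjugation by the
torus is a familiar tool in the study of such intersections; see
\cite{EG,CCC,CLT}. Testing finiteness of fibres at the limit points of a
contracting action is also a standard device. We have not seen
Theorem~\ref{thm:mainB} in the literature. We do not reprove the other results
of \cite{GM}, such as the explicit list of pairs.
\medskip

Section~\ref{sec:classes} fixes notation and states the classical results that
we quote. In Section~\ref{sec:products} we relate products of classes to Borel
subgroups. In Section~\ref{sec:fibres} we show that the fibres are finite and
prove the three results above. Section~\ref{sec:except}, which is not needed
for these proofs, deals with the cases (a) and~(b).

\section{Conjugacy classes in disconnected algebraic groups}
\label{sec:classes}

Throughout, $G$ is almost simple over the algebraically closed field $k$, and
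$H=G^\circ$. Borel subgroups and maximal tori are those of $H$. We quote two
results on conjugacy classes. For the first see \cite[7.2, 7.5]{St} and
\cite[Thm.~1.8]{DM}, and for the second \cite{Lu} and \cite[I.4.1]{Spa}.

\begin{thm}[Steinberg]   \label{thm:St}
 Every element of $G$ normalizes a Borel subgroup. A semisimple element $s$
 normalizes a Borel subgroup together with one of its maximal tori, and
 $C_G(s)^\circ$ is reductive.
\end{thm}

\begin{thm}[Lusztig, Spaltenstein]   \label{thm:Lu}
 A linear algebraic group with reductive identity component has only finitely
 many unipotent classes.
\end{thm}

In the proof of Theorem~\ref{thm:main}, the second result is needed only for
the implication from (iii) to~(i).

Fix opposite Borel subgroups $B,B^-$. Let $T=B\cap B^-$ and $U=R_u(B)$, and let
$\Delta$ be the set of simple roots. Put
$$\tB=N_G(B),\qquad \tT=N_G(B)\cap N_G(B^-)=N_G(B)\cap N_G(T).$$
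Then $G=H\tT$ and $\tB=U\rtimes\tT$. The group $G/H\cong\tT/T$ acts faithfully
on the Dynkin diagram, so it embeds in $\fS_3$, and it has order at most~2
unless $H$ has type $D_4$.

Let $\pi:\tB\to\tT$ be the projection, and let $\lambda$ be the sum of the
positive coroots. This cocharacter is fixed by $\tT$ and contracts $U$, so
\begin{equation}   \label{eq:lim}
  \pi(b)=\lim_{c\to0}\lambda(c)\,b\,\lambda(c)^{-1}\qquad\text{for all }b\in\tB.
\end{equation}
Hence a closed $H$-stable subset of $G$ containing $b\in\tB$ contains $\pi(b)$.
Likewise, a closed $H$-stable subset of $G\times G$ containing
$(b,b')\in\tB\times\tB$ contains $(\pi(b),\pi(b'))$.

For a symmetry $\sg$ of the diagram, let $T_\sg$ be the subtorus generated by
the images of the cocharacters $\al^\vee-(\sg\al)^\vee$, $\al\in\Delta$. Its
codimension in $T$ is the number of $\sg$-orbits on $\Delta$. If $g\in\tT$
induces $\sg$, then $T_\sg=\{tgt^{-1}g^{-1}\mid t\in T\}$, so the $T$-class of
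$g$ is $T_\sg g=gT_\sg$.

Finally, let $f(g)$ be the characteristic polynomial of $\Ad(g)$ on $\Lie(H)$.
Then $f$ is a morphism which is constant on classes, and $f(\pi(b))=f(b)$ for
$b\in\tB$ by~\eqref{eq:lim}. We will use twice that the determinant of $\Ad(g)$
on an invariant subspace is a product of zeros of $f(g)$, so that $f(g)$ leaves
only finitely many possibilities for it.

\begin{lem}   \label{lem:fibre}
 Let $F$ be a fibre of $f$. Then:
 \begin{enumerate}[\rm(1)]
  \item $F\cap\tT$ is a finite union of $T$-classes;
  \item $F$ is a finite union of $H$-classes.
 \end{enumerate}
\end{lem}

\begin{proof}
For~(1) it suffices to consider one coset $Tg$ in $\tT$, inducing $\sg$ say.
For a $\sg$-orbit $O\subseteq\Delta$ let $\chi_O=\sum_{\al\in O}\al$, and let
$V_O$ be the sum of the root spaces for $\al\in O$. For $t\in T$, the
determinant of $\Ad(tg)$ on $V_O$ is a fixed non-zero multiple of $\chi_O(t)$.
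So $tg\in F$ leaves finitely many possibilities for each $\chi_O(t)$. The
$\chi_O$ are linearly independent and trivial on $T_\sg$, so by dimension
$T_\sg$ has finite index in their common kernel. This proves~(1).

Let $g\in F$ have Jordan decomposition $su$. Then $s\in F$, and $s$ is
$H$-conjugate into $\tT$ by Theorem~\ref{thm:St}. By~(1) there are finitely many
classes of such $s$. For given $s$ there are finitely many $C_G(s)$-classes of
$u$, by Theorems~\ref{thm:St} and~\ref{thm:Lu}. As $G/H$ is finite, (2)
follows.
\end{proof}

From now on $C,D$ are $H$-classes inducing $\sg,\tau$, and (i)--(iv) are the
conditions of Theorem~\ref{thm:main}. By Theorem~\ref{thm:St} and
\eqref{eq:lim}, both $\bar C$ and $\bar D$ meet $\tT$. Since $f$ is constant on
each of them, Lemma~\ref{lem:fibre}(1) gives
\begin{equation}   \label{eq:cosets}
  \bar C\cap\tT=\bigcup_{i=1}^{l}T_\sg x_i,\qquad
  \bar D\cap\tT=\bigcup_{j=1}^{m}T_\tau y_j
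\end{equation}
for suitable $x_i,y_j\in\tT$ and $l,m\ge1$.

\section{Products of classes and Borel subgroups}   \label{sec:products}

Since $C\times D$ is irreducible, $f$ is constant on $CD$ as soon as it takes
finitely many values there, and then it is constant on $\bar C\bar D$ as well.
In particular this happens if (i) holds. The next observation is the heart of
the proof.

\begin{prop}   \label{prop:key}
 Assume that $f$ is constant on $CD$, and let $(x,y)\in\bar C\times\bar D$.
 Then every Borel subgroup normalized by $xy$ is normalized by $x$ and by $y$.
\end{prop}

\begin{proof}
After conjugation we may assume that the Borel subgroup is $B$. The homomorphism
$$\delta:\tB\to k^\times,\qquad \delta(b)=\det\big(\Ad(b)|_{\Lie(U)}\big),$$
takes finitely many values on $\bar C\bar D\cap\tB$, since $f$ is constant
there. By the Bruhat decomposition, $B\cap x^{-1}Bx$ contains a maximal torus
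$S$. For $s\in S$ we have
$$(s^{-1}xs)\,y=s^{-1}\cdot xsx^{-1}\cdot xy\in\bar C\bar D\cap\tB,$$
as all three factors on the right lie in $\tB$. So the character
$s\mapsto\delta(s)^{-1}\delta(xsx^{-1})$ of the torus $S$ has finite image, and
is therefore trivial.

Now $s\mapsto\delta(s)$ is the sum of the roots of $S$ in $B$, and
$s\mapsto\delta(xsx^{-1})$ is the sum of the roots of $S$ in $x^{-1}Bx$.
A positive system is determined by its sum $2\rho$, since it consists of the
roots $\al$ with $\langle2\rho,\al^\vee\rangle>0$. Hence $x^{-1}Bx=B$. So
$x\in\tB$, and then also $y\in\tB$.
\end{proof}

If one of $C,D$ lies in $H$, the next lemma can be skipped.

\begin{lem}   \label{lem:outer}
 Condition {\rm(iii)} fails if $\sg$ and $\tau$ both have order~$3$, and also if
 $H$ has type $A_{2n}$ and $\sg,\tau\ne1$.
\end{lem}

\begin{proof}
Let $P\ge B$ be the parabolic subgroup whose Levi factor corresponds to the
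three end nodes of $D_4$, respectively to the two middle nodes of $A_{2n}$. It
is normalized by $\tB$, and the variety $X$ of Borel subgroups of $P$ has
dimension~3. Choose $x\in C\cap\tB$ and $y\in D\cap\tB$.

We claim that the fixed point sets $X^x$ and $X^y$ have dimension at most~1. In
the first case $X$ is a product of three projective lines, permuted cyclically
by $x$, so a fixed point is determined by its first coordinate. In the second
case $X$ is the variety of flags in $k^3$, and $x$ acts by taking perpendicular
spaces for a non-degenerate bilinear form. A fixed flag is then determined by
its $1$-space, which must be isotropic. As $3$ is odd the form is not
alternating, so these $1$-spaces lie on a conic. The same applies to $y$.

Since $P$ is transitive on $X$, the $g\in P$ with $X^x\cap gX^y\ne\emptyset$
form a set of dimension at most $(\dim P-3)+2$. So after replacing $y$ by a
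$P$-conjugate, $x$ and $y$ normalize $P$ but have no common fixed point on $X$.
Then they normalize no common Borel subgroup $B'$ of $H$, for otherwise they
would fix $(B'\cap P)R_u(P)$, which lies in $X$ by \cite[14.22]{Bo}.
\end{proof}

Call $(\sg,\tau)$ \emph{admissible} if $\sg=1$, or $\tau=1$, or $\sg,\tau$ are
distinct involutions. For an admissible pair,
\begin{equation}   \label{eq:adm}
  T_\sg T_\tau\le T_{\sg\tau}\qquad\text{and}\qquad
  T_\sg\cap T_\tau\text{ is finite}.
\end{equation}
This is clear if $\sg=1$ or $\tau=1$. Otherwise $H$ has type $D_4$, and
$T_\sg,T_\tau$ are distinct $1$-dimensional subtori of the $2$-dimensional torus
$T_{\sg\tau}$. In a pair which is not admissible, the symmetries are equal
involutions, or have orders 2 and~3, or both have order~3.

\begin{prop}   \label{prop:const}
 The map $f$ is constant on $CD$ if and only if {\rm(iii)} holds and
 $(\sg,\tau)$ is admissible.
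\end{prop}

\begin{proof}
Let $f$ be constant on $CD$. Any $xy\in CD$ normalizes a Borel subgroup by
Theorem~\ref{thm:St}, so (iii) holds by Proposition~\ref{prop:key}. By
Lemma~\ref{lem:outer}, $\sg$ and $\tau$ do not both have order~3. In the notation
of~\eqref{eq:cosets}, the irreducible set $T_\sg x_1y_1T_\tau$ lies in
$\bar C\bar D\cap\tT$. By Lemma~\ref{lem:fibre}(1) it lies in a single coset of
$T_{\sg\tau}$, whence $T_\sg,T_\tau\le T_{\sg\tau}$. This excludes equal
involutions, where $T_{\sg\tau}=1$. It also excludes orders 2 and~3, where
$\dim T_{\sg\tau}=1$ and one of $T_\sg,T_\tau$ has dimension~2. So $(\sg,\tau)$
is admissible.

For the converse let $(x,y)\in C\times D$. By (iii) we may conjugate this pair
into $\tB\times\tB$, and then $f(xy)=f(\pi(x)\pi(y))$. By
\eqref{eq:lim}--\eqref{eq:adm}, for some $i,j$ we have
$$\pi(x)\pi(y)\in T_\sg x_iy_jT_\tau\subseteq T_{\sg\tau}x_iy_j,$$
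and the last set is the $T$-class of $x_iy_j$. So $f$ takes only the finitely
many values $f(x_iy_j)$ on $CD$, and hence is constant there.
\end{proof}

\section{Fibres, double cosets and commutators}   \label{sec:fibres}

We will use Chevalley's semicontinuity theorem \cite[13.1.3]{EGA}: for any
morphism of varieties, the points which are not isolated in their fibre form a
closed set.

\begin{prop}   \label{prop:finite}
 If $f$ is constant on $CD$, then the multiplication map
 $\mu:\bar C\times\bar D\to G$ has finite fibres.
\end{prop}

\begin{proof}
First let $z\in\tT$ and $(x,y)\in\mu^{-1}(z)$. As $z$ normalizes $B$ and $B^-$,
so do $x$ and $y$, by Proposition~\ref{prop:key}. Thus $(x,y)$ lies in one of the
finitely many sets $x_iT_\sg\times T_\tau y_j$. If $(x',y')\in\mu^{-1}(z)$ lies
in the same set, then $x^{-1}x'=yy'^{-1}\in T_\sg\cap T_\tau$. This group is
finite by Proposition~\ref{prop:const} and~\eqref{eq:adm}. So $\mu^{-1}(z)$ is
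finite.

Now let $Z$ be the set of points of $\bar C\times\bar D$ which are not isolated
in their fibre. It is closed and $H$-stable. Suppose that $(x,y)\in Z$. By
Theorem~\ref{thm:St} we may assume that $xy\in\tB$, and then $x,y\in\tB$ by
Proposition~\ref{prop:key}. By~\eqref{eq:lim} we get $(\pi(x),\pi(y))\in Z$. But
this point lies in a fibre over $\tT$, which we have shown to be finite. So $Z$
is empty.
\end{proof}

Propositions~\ref{prop:key} and~\ref{prop:finite} prove
Theorem~\ref{thm:mainB}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The double cosets in~(ii) are in bijection with the $H$-orbits on $C\times D$.
The product and commutator maps are $H$-equivariant, so (ii) implies (i)
and~(iv).

Assume~(i). Then $f$ is constant on $CD$, and (iii) holds by
Proposition~\ref{prop:const}. Let $z_1,\ldots,z_r$ represent the classes in $CD$.
Every $H$-orbit on $C\times D$ meets one of the fibres $\mu^{-1}(z_i)$, and these
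are finite by Proposition~\ref{prop:finite}. This gives~(ii).

Finally assume (iii), and that we are not in case (a) or~(b). Then $(\sg,\tau)$
is admissible by Lemma~\ref{lem:outer}. So $f$ is constant on $CD$ by
Proposition~\ref{prop:const}, and (i) follows from Lemma~\ref{lem:fibre}(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
If (i) holds, then $\dim CD=\dim C+\dim D$ by Proposition~\ref{prop:finite}, and
one of the finitely many classes in $CD$ has this dimension. Conversely, a class
of this dimension in $CD$ is dense in $CD$. Then $f$ is constant on $CD$, and
Lemma~\ref{lem:fibre}(2) applies.
\end{proof}

\section{The exceptional cosets}   \label{sec:except}

In the cases (a) and~(b) of Theorem~\ref{thm:main} the pair $(\sg,\tau)$ is not
admissible, so (i) and~(ii) never hold, by Proposition~\ref{prop:const}. We now
show that (iii) can hold. We begin with an example that can be checked by hand.

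\begin{exmp}   \label{exmp:refl}
Let $G=\GO_{2n}(k)$, with $n\ge4$ and $k$ of characteristic different from~2.
Let $C=D$ be the set of reflections, which is a single $H$-class. Let $x,y$ be
the reflections in $v,w$, and let $w'$ be the projection of $w$ to $v^\perp$.
The space $v^\perp$ is non-degenerate of dimension $2n-1$, so it contains a
totally singular $(n-1)$-space $W$ perpendicular to $w'$. (If $w'$ is singular,
take $W$ containing $w'$. Otherwise take $W$ in the non-degenerate space
$\langle v,w'\rangle^\perp$.) Both $x$ and $y$ fix $W$ pointwise. So they
normalize the stabilizer in $\SO_{2n}(k)$ of a full flag of $W$, which is a Borel
subgroup. Thus (iii) holds.

Now let $e,e'$ be a hyperbolic pair and $c\in k^\times$, and take $v=e-e'$ and
$w=e-ce'$. Then $xy$ has eigenvalues $c^{\pm1}$ on $\langle e,e'\rangle$, and
$[x,y]=(xy)^2$ has eigenvalues $c^{\pm2}$ there. Hence (i), (ii) and~(iv) all
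fail.
\end{exmp}

\begin{prop}   \label{prop:sharp}
 Let $H$ be simple of adjoint type and $G=H\rtimes\Gamma$, where $\Gamma$ is the
 group of graph automorphisms preserving a pinning for $T\le B$. If
 $\sg,\tau\in\Gamma$ are as in {\rm(a)} or~{\rm(b)}, then their $H$-classes
 satisfy~{\rm(iii)}.
\end{prop}

\begin{proof}
By symmetry we may assume that $\tau$ has order~2. Since $H/B$ is complete, the
$h\in H$ for which $\sg$ and $h\tau h^{-1}$ normalize a common Borel subgroup
form a closed set. It contains $T$, and hence $C_H(\sg)TC_H(\tau)$. We show that
this product is dense in $H$. By differentiating the product map at $(1,t,1)$,
it is enough to find $t\in T$ such that
$$L:=\Lie(C_H(\sg))+\Lie(T)+\Ad(t)\,\Lie(C_H(\tau))$$
is all of $\Lie(H)$. Choose $t$ on which the roots take pairwise distinct values.

Outside type $A_{2n}$, it is well known that the root subgroups belonging to a
$\Gamma$-orbit of roots commute, and that they can be parametrized so that
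$g\,u_\al(c)\,g^{-1}=u_{g\al}(c)$ for all $g\in\Gamma$ (compare the proof of
\cite[8.2]{St}). Let $e_\al$ be the corresponding root vectors. Then
$\Lie(C_H(g))$ contains $\sum_{\al\in O}e_\al$ for each $\langle g\rangle$-orbit
$O$ of roots.

Consider an orbit of $\langle\sg,\tau\rangle$ on the roots. If it is $\{\al\}$,
then $e_\al\in L$. Otherwise, in case~(a) it has the form $\{\al,\beta\}$, and $L$
contains $e_\al+e_\beta$ and $\al(t)e_\al+\beta(t)e_\beta$. In case~(b) it has
the form $\{\al,\beta,\gamma\}$ with $\tau\gamma=\gamma$, and $L$ contains
$e_\al+e_\beta+e_\gamma$, $\al(t)e_\al+\beta(t)e_\beta$ and $e_\gamma$. As
$\al(t)\ne\beta(t)$, all root vectors lie in $L$.
\end{proof}

It remains to consider commutators, where the two cases behave differently.

\begin{prop}   \label{prop:comm}
 In case {\rm(a)}, condition {\rm(iv)} never holds. In case {\rm(b)}, condition
 {\rm(iii)} implies {\rm(iv)}.
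\end{prop}

\begin{proof}
We write $[x,y]=x^{-1}y^{-1}xy$ and use the notation of~\eqref{eq:cosets}. In
case~(a), $y_1$ inverts $T_\sg$ and $[x_1,y_1]\in T$. So
$[x_1t,y_1]=t^{-2}[x_1,y_1]$ for $t\in T_\sg$, and $[\bar C,\bar D]\cap T$ is
infinite. By Lemma~\ref{lem:fibre}(1), $f$ is not constant on $[\bar C,\bar D]$.
Hence it takes infinitely many values on the dense irreducible subset $[C,D]$.

In case~(b) the symmetry $\omega=[\sg,\tau]$ has order~3. The torus $T_\omega$ is
normal in $\tT$ and contains $T_\sg$ and $T_\tau$. If (iii) holds, then any pair
in $C\times D$ is conjugate to some $(x,y)\in\tB\times\tB$. For some $i,j$ the
element $\pi([x,y])=[\pi(x),\pi(y)]$ then lies in $T_\omega[x_i,y_j]$, which is a
single $T$-class. So $f$ takes finitely many values on $[C,D]$, and (iv) follows
from Lemma~\ref{lem:fibre}(2).
\end{proof}

\end{document}
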